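\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\fie}{\varphi}
\newcommand{\Del}{\Delta}
\newcommand{\Xhat}{\widehat X}
\newcommand{\Shat}{\widehat S}
\newcommand{\hhat}{\widehat h}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{pf}[1][Proof]{\paragraph{#1}}{\hfill$\square$\par\medskip}

\title{Kulikov surfaces are closed under homotopy equivalence:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chan and Coughlan that every compact complex surface with the homotopy type of a Kulikov surface is a Kulikov surface, and that these surfaces fill out a $1$-dimensional connected component of the moduli space. The proof rests on the observation that they belong to a pencil of divisors on a threefold, and that this pencil contains every effective divisor in its integral homology class.
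\end{abstract}

\section{Introduction}
In 2004, Kulikov \cite{Kul} found surfaces of general type with $p_g=0$ and $K^2=6$ among the $(\ZZ/3)^2$-covers of the plane branched in six lines. Chan and Coughlan \cite{CC} later wrote them as free quotients $X=\Xhat/G$, where $G=(\ZZ/3)^3$ and $\Xhat$ is a hypersurface in the product $A$ of three Fermat cubics. This parallels Inoue's description \cite{Inoue} of the Burniat surfaces. Adapting the work of Bauer and Catanese \cite{BC} on those surfaces, they obtained the following result.

\begin{thm}\label{thm!main}
A compact complex surface which is homotopy equivalent to a Kulikov surface is isomorphic to a Kulikov surface. In the moduli space of surfaces of general type with $p_g=0$ and $K^2=6$, the locus of Kulikov surfaces is a connected component, and it is irreducible of dimension $1$.
\end{thm}

The proof in \cite{CC} has two parts. The local part finds $h^1(T_X)$ through a case by case study of nine sheaves of logarithmic forms. The global part computes commutators in $\pi_1(X)$ and in three of its subgroups, in order to identify the Albanese variety of a cover of the unknown surface $S$. It then determines the class of the Albanese image, and bounds its singularities by comparing invariants. This strategy was extended to Inoue type manifolds in \cite{BC2}. The general theorem there needs a hypothesis on the divisibility of the class of $\Xhat$, and it leaves the invariant hypersurfaces to be classified in each example.

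We prove Theorem \ref{thm!main} by working on the quotient threefold $V=A/G$. A homotopy equivalence $S\to X\subset V$ can be deformed to a map $f\colon S\to V$ which is holomorphic, up to complex conjugation. The divisors $f_*S$ and $X$ are then homologous over $\ZZ$. Since $V$ has irregularity zero, they are linearly equivalent, and $|X|$ is just Kulikov's pencil. This gives the degree of $f$ and the equation of its image at the same time. No calculation in the fundamental group is needed, nor any analysis of the singularities of an unknown hypersurface.

The paper is arranged as follows. Section \ref{sec!surfaces} recalls Kulikov's definition and derives the Inoue-type model from it, so that no result of \cite{CC} is assumed. In Section \ref{sec!moduli} we determine the effective divisors homologous to $X$, and read off $h^1(T_X)=1$ from the normal bundle sequence. Section \ref{sec!homotopy} constructs $f$ and proves the theorem. It also shows that a map $S\to X$ inducing isomorphisms on integral homology is enough.

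Several ingredients are borrowed. The model $\Xhat/G$ is that of \cite{CC}. Our map $f$ is induced by the Albanese map of a cover of $S$, and both the use of this map and the splitting of linear systems into eigenspaces follow \cite{BC}. The control of the Hodge decomposition by distinct characters is a case of the Schur property of \cite{BC2}. Surfaces are studied as divisors in a quotient of an abelian threefold, for a similar purpose, by Bauer, Catanese and Frapporti \cite{BCF}; there the group is cyclic and acts freely.

\section{Kulikov surfaces as quotients}\label{sec!surfaces}
Throughout, $\omega$ is a primitive cube root of unity, and indices of coordinates and of group generators are read modulo $3$.

\subsection{The abelian cover}
A Kulikov configuration consists of the sides $\Del_i\colon(u_i=0)$ of a triangle in $\PP^2$, and three further lines $\Del_4,\Del_5,\Del_6$. These pass through the vertices opposite $\Del_1,\Del_2,\Del_3$ respectively, and they are not concurrent. After rescaling the $u_i$, their equations are
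\[m_i=tu_{i+1}-u_{i+2}\quad(i=1,2,3),\qquad t\in B=\{t\in\CC: t^3\ne0,1\}.\]
Kulikov's $(\ZZ/3)^2$-cover has monodromy around $\Del_1,\dots,\Del_6$ given by the columns of
\[\begin{pmatrix}1&1&1&0&1&2\\0&0&0&1&1&1\end{pmatrix}.\]
Its function field is therefore the extension $F_t$ of $\CC(\PP^2)$, of degree $9$, generated by cube roots of
\begin{equation}\label{eqn!roots}
u_1u_2u_3m_2m_3^2/u_1^6\quad\text{and}\quad m_1m_2m_3/u_1^3.
\end{equation}

\begin{dfn}\rm
Let $Y$ be the blow up of $\PP^2$ in the vertices of the triangle. The \emph{Kulikov surface} with parameter $t\in B$ is the normalisation of $Y$ in $F_t$.
\end{dfn}

\subsection{The Inoue-type model}
Let $E\subset\PP^2$ be the cubic $a^3=b^3-c^3$, and let $A=E\times E\times E$, with coordinates $(a_i:b_i:c_i)$ on the $i$th factor. Put $x_i=a_i/c_i$ and $y_i=b_i/c_i$. Let $L=\Oh_A(1,1,1)$ be the very ample line bundle whose sections are the trilinear forms. The group $G=\langle g_1,g_2,g_3\rangle\cong(\ZZ/3)^3$ acts on $A$ and $L$ by
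\begin{equation}\label{eqn!action}
g_i\colon\quad b_i\mapsto\omega b_i,\quad a_{i+1}\mapsto\omega a_{i+1},\quad b_{i+1}\mapsto\omega^2b_{i+1},
\end{equation}
the other six coordinates being fixed. The forms $dz_i=dy_i/x_i^2$ are a basis of the holomorphic $1$-forms on $A$, and
\begin{equation}\label{eqn!chars}
g^*dz_i=\chi_i(g)\,dz_i,\qquad\text{where }\chi_i(g_j)=\omega^{\delta_{ij}}.
\end{equation}
Hence $H^1(A,\CC)$ is the sum of the six distinct nontrivial characters $\chi_i^{\pm1}$. Consider the pencil of $G$-invariant divisors
\[\Xhat_t\colon(b_1b_2b_3=t\,c_1c_2c_3)\subset A,\qquad t\in\PP^1,\]
and write $X_t=\Xhat_t/G$ for the corresponding Weil divisors on $V=A/G$. Note that $X_0$ and $X_\infty$ have three components each.

\begin{lemma}\label{lem!free}
The action of $G$ on $A$ is free outside a finite set. For $t\ne0,\infty$, the divisor $\Xhat_t$ has at most finitely many singular points, so it is reduced and normal. For $t\in B$ it is nonsingular, and $G$ acts freely on it.
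\end{lemma}
\begin{pf}
An element $g=g_1^{n_1}g_2^{n_2}g_3^{n_3}\neq1$, with $n_i\in\ZZ/3$, acts on the $i$th factor by $\diag(\omega^{n_{i-1}},\omega^{n_i-n_{i-1}},1)$. If some exponent is zero, choose $i$ with $n_i=0\ne n_{i-1}$. The three eigenvalues are then distinct, and as $E$ contains no coordinate vertex, $g$ has no fixed point. Otherwise $n_i=\pm n_{i-1}\neq0$ for each $i$, and the fixed locus on the $i$th factor is $(a_i=0)$ or $(c_i=0)$ according to the sign. So there are finitely many fixed points, and $b_1b_2b_3\ne0$ at each of them. If one lies on $\Xhat_t$ with $t\ne\infty$, then no $c_i$ vanishes there, and so $a_1=a_2=a_3=0$.

Now let $p\in\Xhat_t$, with $t\ne0,\infty$. The sections $b_i$ and $c_i$ have simple zeros on $E$, and no common zero. So if both monomials vanish at $p$, then in suitable local coordinates $\Xhat_t$ is $\xi_1=e\xi_2$ or $\xi_1=e\xi_2\xi_3$, with $e$ a unit. This is nonsingular. At any other point the equation is $y_1y_2y_3=t$, with logarithmic differential $\sum(x_i^2/y_i)\,dz_i$. Thus singular points also satisfy $a_1=a_2=a_3=0$.

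Finally, if $\Xhat_t$ contains a point with $a_1=a_2=a_3=0$, then all $y_i^3=1$ there, and so $t^3=1$.
\end{pf}

\begin{lemma}\label{lem!model}
For $t\in B$, the surface $X_t$ is the Kulikov surface with parameter $t$. It has ample canonical class, $p_g=q=0$, $K^2=6$ and Euler number $6$.
\end{lemma}
\begin{pf}
The divisor $\Xhat_t$ is nonsingular and ample, hence irreducible. The functions $v_i=tu_{i+1}/u_{i+2}$ embed $Y$ in $(\PP^1)^3$ as the surface $v_1v_2v_3=t^3$. Setting $v_i=y_i^3$ thus defines a finite morphism $X_t\to Y$, and $x_i^3=v_i-1=m_i/u_{i+2}$. The field $\CC(\Xhat_t)$ is generated over $\CC(Y)$ by the five cube roots $x_1,x_2,x_3,y_1,y_2$, so $[\CC(X_t):\CC(Y)]\le3^5/3^3=9$. By \eqref{eqn!action}, the functions $w_i=x_iy_i/x_{i+1}$ are $G$-invariant, and
\[w_i^3=\frac{t\,u_1u_2u_3\,m_i}{u_{i+2}^3\,m_{i+1}}.\]
Up to cubes in $\CC(Y)$, the functions $w_2^3$ and $(w_1/w_2)^3$ are those of \eqref{eqn!roots}. Therefore $\CC(X_t)=F_t$, and the nonsingular surface $X_t$ is the normalisation of $Y$ in this field.

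By adjunction, $K_{\Xhat_t}=L|_{\Xhat_t}$ is ample, $K_{\Xhat_t}^2=L^3=6\cdot27$ and $\chi(\Oh_{\Xhat_t})=-\chi(L^{-1})=27$. Thus $X_t$ has $K^2=6$ and $\chi(\Oh)=1$, and its Euler number is $6$ by Noether's formula. The Lefschetz hyperplane theorem gives
\begin{equation}\label{eqn!lefschetz}
H^1(\Xhat_t,\CC)=H^1(A,\CC).
\end{equation}
This has no nonzero invariants by \eqref{eqn!chars}, so $q=0$ and $p_g=0$.
\end{pf}

\section{The pencil and its moduli}\label{sec!moduli}
\subsection{Divisors homologous to a Kulikov surface}
We begin with the calculation behind both parts of the theorem.

\begin{lemma}\label{lem!invariants}
The space $H^0(A,L)^G$ has basis $b_1b_2b_3$, $c_1c_2c_3$.
\end{lemma}
\begin{pf}
The $27$ trilinear monomials are a basis of eigenvectors. By \eqref{eqn!action}, such a monomial is fixed by $g_i$ exactly when it contains both $b_i$ and $b_{i+1}$, or contains $c_{i+1}$ but not $b_i$. So a $G$-invariant monomial which contains some $b_i$ is $b_1b_2b_3$, and one which contains none is $c_1c_2c_3$.
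\end{pf}

\begin{prop}\label{prop!pencil}
Let $t\in B$, and let $D\ge0$ be a Weil divisor on $V$ with $[D]=[X_t]$ in $H_4(V,\ZZ)$. Then $D=X_s$ for some $s\in\PP^1$.
\end{prop}
\begin{pf}
Let $A^\circ\subset A$ be the open set where $G$ acts freely, and let $V^\circ$ be the complex manifold $A^\circ/G$. Removing an analytic subset of codimension at least $k+2$ from a complex manifold does not change $H^k$ of a locally free sheaf \cite{Sch}; for $k=0$ this is Hartogs' theorem. By Lemma \ref{lem!free}, $A\smallsetminus A^\circ$ has codimension $3$, so
\[H^1(V^\circ,\Oh)=H^1(A^\circ,\Oh)^G=H^1(A,\Oh)^G=0.\]
By the exponential sequence, a holomorphic line bundle on $V^\circ$ is therefore determined by its Chern class in $H^2(V^\circ,\ZZ)$.

The Chern class of $\Oh_{V^\circ}(D)$ is the image of $[D]$ under restriction to Borel--Moore homology followed by Poincar\'e duality (see \cite[\S19.1]{Ful}):
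\[H_4(V,\ZZ)\to H_4^{\mathrm{BM}}(V^\circ,\ZZ)\cong H^2(V^\circ,\ZZ).\]
The same holds for $X_t$. Hence on $V^\circ$, the difference $D-X_t$ is the divisor of a meromorphic function $\psi$. Then $\psi\cdot(b_1b_2b_3-tc_1c_2c_3)$ is a $G$-invariant holomorphic section of $L$ over $A^\circ$, whose divisor is the pullback of $D$. It extends to $A$ by Hartogs' theorem, and Lemma \ref{lem!invariants} finishes the proof.
\end{pf}

\begin{rmk}\rm
It matters that homology is taken on $V$. The class of $\Xhat_t$ on $A$ is divisible by $3$, so it does not by itself force a map representing it to be birational onto its image. It is also the class of other pencils of $G$-invariant divisors, such as $b_1b_2a_3=s\,a_1c_2b_3$. The proposition disposes of both difficulties.
\end{rmk}

\subsection{Local deformations}
\begin{thm}\label{thm!local}
For every $t\in B$ we have $h^1(T_{X_t})=1$, and the family $(X_s)_{s\in B}$ is the Kuranishi family of $X_t$ near $s=t$. In particular, the moduli space has dimension $1$ at $X_t$.
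\end{thm}
\begin{pf}
Write $\Xhat=\Xhat_t$, and consider the $G$-equivariant sequences
\[0\to\Oh_A\to L\to L|_{\Xhat}\to0,\qquad 0\to T_{\Xhat}\to T_A|_{\Xhat}\to L|_{\Xhat}\to0.\]
Since $H^1(\Oh_A)^G=0$, the first sequence and Lemma \ref{lem!invariants} show that $H^0(L|_{\Xhat})^G$ is the line spanned by $c_1c_2c_3$. Up to sign, this section is the derivative of the equation of $\Xhat_t$ with respect to $t$.

By \eqref{eqn!chars} and \eqref{eqn!lefschetz}, the characters in $H^k(T_A|_{\Xhat})=H^k(\Oh_{\Xhat})\otimes H^0(T_A)$ are the $\chi_j^{-1}$ for $k=0$, and the $\chi_i^{-1}\chi_j^{-1}$ for $k=1$. None of them is trivial, so the second sequence gives
\[H^0(L|_{\Xhat})^G\cong H^1(T_{\Xhat})^G=H^1(T_{X_t}).\]
Thus the Kodaira--Spencer map of the family is bijective at $t$. As $B$ is nonsingular, the family is the Kuranishi family \cite{KS}. The germ of the moduli space is the quotient of $(B,t)$ by the finite group $\mathrm{Aut}(X_t)$.
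\end{pf}

\section{Homotopy equivalence}\label{sec!homotopy}
In this section $S$ is a compact complex surface, not assumed to be K\"ahler, and $h\colon S\to X_t$ is a homotopy equivalence, with $t\in B$. We may take $h$ to be $C^\infty$. Pulling back $\Xhat_t\to X_t$ gives a connected \'etale $G$-cover $\Shat\to S$, and $h$ lifts to a $G$-equivariant homotopy equivalence $\hhat\colon\Shat\to\Xhat_t$. We also regard $\hhat$ as a map to $A$.

\subsection{Making the map holomorphic}
\begin{prop}\label{prop!holomorphic}
The map $h$ has degree $1$, and $\hhat$ is homotopic, through $G$-equivariant maps, to a map $\al\colon\Shat\to A$ which is holomorphic or antiholomorphic.
\end{prop}
\begin{pf}
By \eqref{eqn!lefschetz}, $\hhat^*$ identifies the $G$-modules $H^1(A,\CC)$ and $H^1(\Shat,\CC)$. In particular $b_1(\Shat)=6$. On a compact complex surface with even $b_1$, holomorphic $1$-forms are closed, and we have the Hodge decomposition \cite[IV.2]{BHPV}
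\[H^1(\Shat,\CC)=H^0(\Omega^1_{\Shat})\oplus\overline{H^0(\Omega^1_{\Shat})}.\]
Both summands are preserved by $G$. The $\chi_i$-eigenspace is the line spanned by the class of $\hhat^*dz_i$, so it lies in one of them. Hence
\[\hhat^*dz_i=\theta_i+d\fie_i,\]
where $\theta_i$ is a holomorphic or antiholomorphic $1$-form of character $\chi_i$, and $\fie_i$ is a $C^\infty$ function. Replacing $\fie_i$ by its $\chi_i$-component, we may assume that $g^*\fie_i=\chi_i(g)\fie_i$ for all $g\in G$.

Write $A=\CC^3/\Lambda$, with coordinates $z_i$. Each $g\in G$ is an affine map with linear part $\diag(\chi_1(g),\chi_2(g),\chi_3(g))$. So the maps
\[\hhat-r\,(\fie_1,\fie_2,\fie_3)\colon\Shat\to A,\qquad0\le r\le1,\]
are all equivariant. Let $\al$ be the one with $r=1$, so that $\al^*dz_i=\theta_i$.

Put $\eps_i=1$ if $\theta_i$ is holomorphic, and $\eps_i=-1$ otherwise. If $\sigma_i=\sqrt{-1}\,dz_i\wedge d\bar z_i$, then $\eps_i\al^*\sigma_i$ is a semipositive $(1,1)$-form. Thus for $i\ne j$,
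\[0\le\eps_i\eps_j\int_{\Shat}\al^*(\sigma_i\wedge\sigma_j)=\eps_i\eps_j\deg h\int_{\Xhat_t}\sigma_i\wedge\sigma_j.\]
The last integral is positive, because the ample divisor $\Xhat_t$ maps onto the product of any two factors of $A$. Since $\deg h=\pm1$, we get $\eps_i\eps_j=\deg h$ for all $i\ne j$. The product of these three equations gives $\deg h=1$, and then $\eps_1=\eps_2=\eps_3$.
\end{pf}

\subsection{The connected component}
\begin{pf}[Proof of Theorem \ref{thm!main}]
Complex conjugation of the coordinates normalises $G$ and takes $\Xhat_s$ to $\Xhat_{\bar s}$, so the conjugate of a Kulikov surface is a Kulikov surface. We may therefore replace $S$ by its conjugate if necessary, which does not change its orientation, and assume that $\al$ is holomorphic.

Then $\al$ descends to a holomorphic map $f\colon S\to V$, which is homotopic to $S\xrightarrow{h}X_t\subset V$. Let $D=f_*S$ be the image cycle. That is, $D=d\cdot f(S)$ if $f$ is generically finite of degree $d$ onto its image, and $D=0$ otherwise. Since $\deg h=1$,
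\[[D]=f_*[S]=[X_t]\quad\text{in }H_4(V,\ZZ).\]
By Proposition \ref{prop!pencil}, $D=X_s$ for some $s\in\PP^1$. As $f(S)$ is irreducible, $s\ne0,\infty$. So $X_s$ is reduced by Lemma \ref{lem!free}, and $d=1$. Because $G$ acts freely on $\Shat$ and on $A^\circ$, the fibres of $\al$ over $A^\circ$ map bijectively to those of $f$. Hence $\al\colon\Shat\to\Xhat_s$ is bimeromorphic as well. Since $\Xhat_s$ is normal, $\al$ is an isomorphism over the complement of a finite set.

Suppose that $s^3=1$. Then $\Xhat_s$ contains the nonsingular curve
\[C=\bigl\{\bigl((a:b:c),\,(-a:c:b),\,(0:s:1)\bigr) : (a:b:c)\in E\bigr\}.\]
The element $g=g_1g_2g_3$ multiplies each $a_i$ by $\omega$ and fixes the other coordinates. So it preserves $C$, and fixes the points of $C$ with $a=0$. The strict transform of $C$ in $\Shat$ maps $g$-equivariantly and birationally, hence isomorphically, onto $C$. Thus $g$ has a fixed point on $\Shat$, which is a contradiction.

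Therefore $s\in B$, and $f\colon S\to X_s$ is a bimeromorphic morphism of nonsingular surfaces, that is, a composite of blow ups. Both surfaces have Euler number $6$, so $f$ is an isomorphism. By Lemma \ref{lem!model}, $S$ is a Kulikov surface.

The locus of Kulikov surfaces in the moduli space is the image of the irreducible curve $B$, so it is irreducible and lies in one connected component. Minimal surfaces belonging to the same connected component are deformation equivalent (see \cite{Cat}), hence diffeomorphic. By what we have just proved, the image of $B$ is the whole component. Its dimension is $1$ by Theorem \ref{thm!local}.
\end{pf}

\begin{rmk}\rm
It suffices that $h\colon S\to X_t$ induce isomorphisms on integral homology. Indeed, we used only that $\deg h=\pm1$, that $S$ has Euler number $6$, and that $\hhat\colon\Shat\to\Xhat_t$ induces isomorphisms on $H^0$ and $H^1$ with complex coefficients. The first two conditions clearly still hold. For the third, $G$ is a $3$-group, so the local system $(\ZZ/3)[G]$ is an iterated extension of constant systems $\ZZ/3$. By the five lemma, $\hhat$ induces isomorphisms on homology modulo $3$. The integral homology of its mapping cone is then finite in positive degrees, which gives the third condition.
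\end{rmk}

\begin{thebibliography}{BHPV}
\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem[BC1]{BC} I.~Bauer, F.~Catanese, Burniat surfaces I: fundamental groups and moduli of primary Burniat surfaces, in \emph{Classification of algebraic varieties}, Eur. Math. Soc., 2011; arXiv:0909.3699.
\bibitem[BC2]{BC2} I.~Bauer, F.~Catanese, Inoue type manifolds and Inoue surfaces: a connected component of the moduli space of surfaces with $K^2=7$, $p_g=0$, in \emph{Geometry and arithmetic}, Eur. Math. Soc., 2012; arXiv:1205.7042.
\bibitem[BCF]{BCF} I.~Bauer, F.~Catanese, D.~Frapporti, Generalized Burniat type surfaces and Bagnera--de Franchis varieties, J. Math. Sci. Univ. Tokyo \textbf{22} (2015); arXiv:1409.1285.
\bibitem[Cat]{Cat} F.~Catanese, A superficial working guide to deformations and moduli, in \emph{Handbook of moduli}, Vol.~I, International Press, 2013.
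\bibitem[CC]{CC} T.~O.~M.~Chan, S.~Coughlan, Kulikov surfaces form a connected component of the moduli space, Nagoya Math. J. \textbf{210} (2013), 1--27; arXiv:1011.5574.
\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Ino]{Inoue} M.~Inoue, Some new surfaces of general type, Tokyo J. Math. \textbf{17} (1994), 295--319.
\bibitem[KS]{KS} K.~Kodaira, D.~C.~Spencer, A theorem of completeness for complex analytic fibre spaces, Acta Math. \textbf{100} (1958), 281--294.
\bibitem[Kul]{Kul} Vik.~S.~Kulikov, Old and new examples of surfaces of general type with $p_g=0$, Izv. Math. \textbf{68} (2004), 965--1008; arXiv:math/0404134.
\bibitem[Sch]{Sch} G.~Scheja, Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen, Math. Ann. \textbf{144} (1961), 345--360.
\end{thebibliography}

\end{document}
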